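# The sharp Borel domain for the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costin and Tanveer proved that the small-time expansion of the Navier–Stokes solution in $\mathbb R^3$ is Borel summable for a class of decaying analytic data. Their Gevrey constant depends on the size of the data, and they predicted that it should depend only on the analyticity width $\beta$. We prove this with the optimal constant $4\nu/\beta^2$. For all bounded analytic data, in any dimension, the Borel transform is holomorphic inside the parabola $|p|-\operatorname{Re}p=\beta^2/(2\nu)$. Its exponential rate grows at most linearly with the size of the data and stays bounded as $\nu\to0$. For every unforced datum of finite positive width, the parabola is the natural boundary for all viscosities outside a set of capacity zero. Outside such a set we also find the exact growth of the coefficients of the Taylor–Green series.

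## 1. Introduction

Let $d\ge2$ and $\nu>0$. Consider
$$
\partial_tv=\nu\Delta v+Q(v,v)+f(x),\qquad v(0)=v_0,\qquad Q(u,w)=-\mathbb P\,\partial_j(u_jw), \tag{1.1}
$$
on $\mathbb R^d$, where $\mathbb P$ is the Leray projector. The fields $v_0,f$ are divergence free and may be complex valued. They belong to $C_b^\infty$, the smooth functions with all derivatives bounded, so periodic data are included.

The formal solution $\sum v_mt^m$ is determined by
$$
(m+1)v_{m+1}=\nu\Delta v_m+\sum_{i+j=m}Q(v_i,v_j)+\delta_{m0}f. \tag{1.2}
$$
Its Borel transform and its Gevrey constant are
$$
U(x,p)=\sum_{m\ge1}\frac{v_m(x)\,p^{m-1}}{(m-1)!},\qquad B_*=\limsup_{m\to\infty}\Big(\frac{\|v_m\|_\infty}{m!}\Big)^{1/m}.
$$
The radius of convergence of $U$ in $L^\infty$ is $1/B_*$.

### Previous results

Costin and Tanveer [CT, Theorem 1.2] take $d=3$ and $\nu=1$. They assume that $(1+|k|)^{\mu+2}e^{\beta|k|}\hat v_0$ and $(1+|k|)^{\mu}e^{\beta|k|}\hat f$ are bounded, with $\mu>3$ and $\beta>0$. They prove that:

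- $U$ is holomorphic near $[0,\infty)$;
- $v=v_0+\int_0^\infty e^{-p/t}U\,dp$ for $\operatorname{Re}(1/t)>\alpha$;
- $\|v_m\|_\infty\le A_0B_0^m\,m!$.

As the data grow, their neighbourhood of $[0,\infty)$ shrinks and $B_0$ tends to infinity. Their $\alpha$ is at least quadratic in the size of $v_0$, and it carries a factor $1/\nu$ when the viscosity is restored. In [CT, Remark 1.5] they predict, on formal grounds, that the Gevrey constant depends only on $\beta$.

Costin, Luo and Tanveer [CLT1, CLT2] developed the periodic theory, accelerated Laplace representations, and a posteriori improvements of $\alpha$. Rosenblatt and Tanveer extended Borel summability to the Boussinesq system, which contains (1.1). They obtained a radius of convergence independent of the size of the data when the data and force have *finitely many Fourier modes* [RT1, Theorem 2.2; RT2, §8.1]. For maximal wave number $K$, their radius is of order $1/(\nu K^2)$. For general analytic data their constants depend on the size. These are the strongest results on the question that I know.

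For the heat equation, Borel summability was characterized by Lutz, Miyake and Schäfke [LMS]. Łysik [Ł] gave Gevrey bounds and divergent examples for Burgers-type equations.

### New results

Write $\|u\|_{(\rho)}$ for the supremum of the holomorphic extension of $u$ to $\{x\in\mathbb C^d:|\operatorname{Im}x|<\rho\}$. Let $\beta(u)\in[0,\infty]$ be the supremum of the $\rho$ for which a bounded extension exists, with $\beta(u)=0$ if there is none. Put
$$
\Pi_\beta=\{p:\ 2\sqrt\nu\,|\operatorname{Im}\sqrt p\,|<\beta\}=\{p:\ |p|-\operatorname{Re}p<\beta^2/(2\nu)\}.
$$
This convex domain is bounded by a parabola with focus $0$ and vertex $-\beta^2/(4\nu)$.

**Theorem 1.** Let $0<b<\rho$ and $M>0$. Suppose $\|v_0\|_{(\rho)}\le M$ and $\|f\|_{(\rho)}\le M^2/\rho$. There is a constant $C=C(d,b/\rho)$ such that the following hold with
$$
\alpha=C\Big(\frac M\rho+\frac\nu{\rho^2}\Big).
$$

**(a)** $U$ extends holomorphically to $\{(x,p):|\operatorname{Im}x|+2\sqrt\nu\,|\operatorname{Im}\sqrt p\,|<b\}$, and there
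$$|U(x,p)|\le CM(\alpha+\nu\rho^{-2})\,e^{\alpha|p|}.$$

**(b)** The solution of (1.1) extends smoothly to $H=\{\operatorname{Re}t\ge0,\ |t|\le1/\alpha\}$, holomorphically in the interior, and
$$
v(x,t)=v_0(x)+\int_0^\infty e^{-p/t}U(x,p)\,dp\qquad(\operatorname{Re}(1/t)>\alpha,\ |\operatorname{Im}x|<b).
$$

**(c)** For $t\in H$ and $m\ge1$,
$$
\frac{\|\partial_t^mv(t)\|_\infty}{m!}\le CMe^{-m}\Big[\alpha^m+\Big(\frac{4\nu m}{b^2}\Big)^m\Big].
$$
For $0\ne t\in H$ and $N=\lfloor b^2/(4\nu|t|)\rfloor$,
$$
\Big\|v(t)-\sum_{m<N}v_mt^m\Big\|_\infty\le CM\,e^{-b^2/(4\nu|t|)}.
$$

In particular, if $\beta=\min(\beta(v_0),\beta(f))>0$, then $U$ is an $L^\infty$-valued holomorphic function on $\Pi_\beta$, and
$$B_*\le 4\nu/\beta^2$$
whatever the size of the data. If the data and force have finitely many Fourier modes, $U$ is entire.

Under Fourier hypotheses we get slightly more. We normalize by $u(x)=\int e^{ik\cdot x}\hat u(k)\,dk$.

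**Theorem 2.** **(a)** If $\int e^{\rho|k|}|\hat v_0|\,dk\le M$ and $\int e^{\rho|k|}|\hat f|\,dk\le M^2/\rho$, then Theorem 1 holds with $\alpha=CM/\rho$ for every $\nu>0$.

**(b)** If $(1+|k|)^\mu e^{\beta|k|}(|\hat v_0|+|\hat f|)$ is bounded, with $\mu>d$ and $\beta>0$, then for some $A_0$
$$\|v_m\|_\infty\le A_0\,m!\,(4\nu/\beta^2)^m\qquad(m\ge0).$$

Part (b) proves the prediction of [CT]: in their theorem one may take $B_0=4/\beta^2$.

The next theorem shows that the parabola and the constant are optimal for each individual datum. A *polar* set is a set of logarithmic capacity zero. Such a set has Hausdorff dimension zero.

**Theorem 3.** Let $f=0$, and let $v_0\in C_b^\infty$ have $\beta=\beta(v_0)<\infty$. For all $\nu>0$ outside a polar set,
$$B_*=4\nu/\beta^2,$$
which means $B_*=\infty$ if $\beta=0$. If $\beta>0$, then for these $\nu$ the parabola $\partial\Pi_\beta$ is the natural boundary of the $L^\infty$-valued function $U$.

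Thus, for given $v_0$ and almost every $\nu$, the unforced series is Borel summable in $L^\infty$ if and only if $\beta(v_0)>0$. The necessity of analyticity is asserted in [CLT2, Note 1.1], but I know of no earlier proof.

**Theorem 4.** Let $f=0$, and let $v_0$ be bounded with Fourier transform supported in $\{|k|\le K\}$. Then
$$
\limsup_{m\to\infty}\ (\log m)^2\Big(\frac{\|v_m\|_\infty}{m!}\Big)^{1/m}\le4\nu K^2 .
$$
For the Taylor–Green vortex [TG],
$$v_0=(\sin x_1\cos x_2\cos x_3,\ -\cos x_1\sin x_2\cos x_3,\ 0),\qquad K^2=3,$$
the left side equals $12\nu$ for all $\nu>0$ outside a polar set. For these $\nu$, the Taylor–Green series diverges in $L^\infty$ at every $t\ne0$.

Barnes, Liew and Titi [BLT] also use time Taylor coefficients depending on amplitude parameters, in recent work on the Bardos–Tartar conjecture. I have seen only part of that paper, so I claim novelty for the growth rate in Theorem 4 and not for divergence as such.

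I do not determine whether the exceptional sets in Theorems 3 and 4 are empty. The non-analytic case of [CT, Theorem 1.1] is not addressed.

### Method

We do not use the Borel-plane integral equation of [CT]. We write $v=\sum_LW_L$, where $W_L$ is entire in $t$ and has frequencies of size at most $L$. On a fixed full disc about $t=0$ it satisfies
$$\|W_L(t)\|\lesssim e^{-bL}\,e^{\nu L^2(\operatorname{Re}t)_-},\qquad s_-=\max(-s,0).$$
The nonlinearity affects the radius of the disc but neither exponent. A contour integral then converts the second factor into $e^{2L\sqrt\nu|\operatorname{Im}\sqrt p|}$.

The induction in §3 is a Cauchy–Kovalevskaya majorant argument. The norm in §2 is that of the Feichtinger–Sjöstrand algebra $M^{\infty,1}$, on which the Schrödinger group is known to be bounded [BGOR]. Using potential theory in a parameter to transfer divergence from a linearized problem follows an idea of Ilyashenko and Pérez-Marco (see [PM]).

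## 2. Band-limited bounded functions

Let $E_K$ be the Banach space of bounded functions whose Fourier transform is supported in $\{|\xi|\le K\}$. Set $E_K=\{0\}$ for $K<0$. Elements of $E_K$ are entire and satisfy the classical Bernstein inequalities
$$
\|\nabla u\|_\infty\le CK\|u\|_\infty,\qquad |u(x+iy)|\le e^{K|y|}\|u\|_\infty. \tag{2.1}
$$
In particular $\Delta$ is bounded on $E_K$, so $e^{s\Delta}$ is entire in $s$ there.

The symbol of $\mathbb P\nabla\cdot$ is homogeneous of degree one and smooth away from $0$. Its dyadic piece at frequency $2^j$ has a kernel of $L^1$ norm $C2^j$. Summing over $j\in\mathbb Z$ defines $\mathbb P\nabla\cdot$ as a continuous operator on $C_b^\infty$. It does not enlarge Fourier supports, and
$$
\|\mathbb P\nabla\cdot G\|_\infty\le CK\|G\|_\infty\qquad(G\in E_K). \tag{2.2}
$$
This is the usual meaning of (1.1) for bounded fields. Solutions in $C^1([0,T];C_b^\infty)$ are bounded mild solutions. They are unique, because $\|e^{s\Delta}\mathbb P\nabla\cdot\|_{L^\infty\to L^\infty}\le Cs^{-1/2}$; see [GIM].

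Fix $\varphi\in C_c^\infty((-1,1)^d)$ with $\sum_{n\in\mathbb Z^d}\varphi(\cdot-n)=1$. With $D=-i\nabla$, put
$$
\Box_n=\varphi(D-n),\qquad \|u\|_X=\sum_n\|\Box_nu\|_\infty\ \ge\ \|u\|_\infty .
$$
The operators $\Box_n$ are uniformly bounded on $L^\infty$. If $g$ is smooth near $n+[-1,1]^d$ and $a\in\mathbb R^d$, then
$$
\|g(D)\Box_nu\|_\infty\le C\,\|e^{ia\cdot\xi}g(n+\xi)\|_{C^{d+1}([-1,1]^d)}\,\|\Box_nu\|_\infty. \tag{2.3}
$$
To see this, insert a cutoff equal to one near $\operatorname{supp}\varphi$ and bound the kernel in $L^1$ by $d+1$ integrations by parts. The factor $e^{ia\cdot\xi}$ only translates the kernel.

**Lemma 1.** Let $h=\lceil2\sqrt d\,\rceil+1$. There is $C_0=C_0(d)\ge1$ such that:

1. $\|Q(u,w)\|_X\le C_0(K+K')\|u\|_X\|w\|_X$ for $u\in E_K$ and $w\in E_{K'}$.
2. $\|e^{s\Delta}u\|_X\le C_0\,e^{(K+h)^2(\operatorname{Re}s)_-}\|u\|_X$ for $u\in E_K$ and complex $s$ with $|s|\le1$.
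3. $\|\Box_nu\|_\infty\le C_0\,e^{-|n|}\|u\|_{(1)}$.

*Proof.* (1) Only boundedly many of the operators $\Box_{n''}$ are nonzero on $\Box_nu\otimes\Box_{n'}w$. Hence $\|u\otimes w\|_X\le C\|u\|_X\|w\|_X$. Now apply (2.2) to each $\Box_n(u\otimes w)\in E_{K+K'}$.

(2) Write $s=\sigma+i\tau$. Then
$$
e^{2i\tau n\cdot\xi}\,e^{-s|n+\xi|^2}=e^{-s|n|^2}\,e^{-2\sigma n\cdot\xi-s|\xi|^2}.
$$
The $C^{d+1}$ norm of this function on the cube is at most
$$
Ce^{-\sigma|n|^2}(1+|\sigma||n|)^{d+1}e^{2\sqrt d|\sigma||n|}\le C e^{-\sigma|n|^2+2(\sqrt d+1)|\sigma||n|}.
$$
For $0\le\sigma\le1$ this is bounded uniformly in $n$. For $\sigma<0$ it is at most $Ce^{|\sigma|(|n|+\sqrt d+1)^2}$. Since $\Box_nu=0$ unless $|n|\le K+\sqrt d$, the claim follows from (2.3).

(3) The kernel of $\Box_n$ is entire and rapidly decreasing on horizontal planes. Shifting the contour gives $\Box_nu=e^{y\cdot D}\Box_n[u(\cdot+iy)]$ for $|y|<1$. By (2.3), $\|\Box_nu\|_\infty\le Ce^{y\cdot n}\|u\|_{(1)}$. Take the infimum over $y$. ∎

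## 3. Two main estimates

Given $a_L,f_L\in E_{L-h}$ for $L\ge1$, define recursively
$$
W_L(t)=e^{\nu t\Delta}a_L+\int_0^te^{\nu(t-\tau)\Delta}\Big[f_L+\sum_{\substack{i+j=L\\ i,j\ge1}}Q(W_i,W_j)(\tau)\Big]d\tau. \tag{3.1}
$$
By induction, $W_L$ is an entire function of $(t,\nu)\in\mathbb C^2$ with values in $E_{L-h}$.

**Lemma 2.** Suppose $\|a_L\|_X,\|f_L\|_X\le AL^{-q}e^{-\kappa L}$, with $q>1$ and $\kappa>0$. There is $\gamma=\gamma(d,q,A)$ such that, for all complex $t,\nu$ with $|\nu t|\le1$,
$$
\|W_L(t)\|_X\le3C_0A\,L^{-q}\exp\big(-\kappa L+\gamma L|t|+L^2(\operatorname{Re}\nu t)_-\big). \tag{3.2}
$$
Moreover, let $\nu>0$, $v_0=\sum a_L$ and $f=\sum f_L$, and write $W_L=\sum_mW_{L,m}t^m$. Then
$$
v_m=\sum_LW_{L,m}. \tag{3.3}
$$

*Proof.* We have $\sum_{i+j=L}(ij)^{-q}\le c_qL^{-q}$ with $c_q=2^{q+1}\sum_{i\ge1} i^{-q}$. Put $\gamma=1+9c_qC_0^3A$, and assume (3.2) for indices below $L$.

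Integrate in (3.1) along the segment $[0,t]$. On this segment
$$
(\operatorname{Re}\nu(t-\tau))_-+(\operatorname{Re}\nu\tau)_-=(\operatorname{Re}\nu t)_-.
$$
Also $i^2+j^2\le L^2$ when $i+j=L$. Lemma 1 therefore gives
$$
\begin{aligned}
L^qe^{\kappa L-L^2(\operatorname{Re}\nu t)_-}\|W_L(t)\|_X
&\le C_0A+C_0\int_0^{|t|}\big(A+9c_qC_0^3A^2L\big)e^{\gamma Ls}\,ds\\
&\le 2C_0A\,e^{\gamma L|t|}.
\end{aligned}
$$
This proves (3.2).

For fixed $m$ and $\nu>0$, Cauchy's estimate on $|t|=((1+\nu)L^2)^{-1}$ gives $\|W_{L,m}\|_\infty=O(L^{2m}e^{-\kappa L})$. By (2.1), $\sum_LW_{L,m}$ converges absolutely in every seminorm of $C_b^\infty$. Differentiating (3.1) gives
$$
\partial_tW_L=\nu\Delta W_L+\sum_{i+j=L}Q(W_i,W_j)+f_L,\qquad W_L(0)=a_L. \tag{3.4}
$$
Summing Taylor coefficients over $L$ shows that the sums $\sum_LW_{L,m}$ satisfy (1.2). This proves (3.3). ∎

For an entire function $W=\sum w_mt^m$ with values in a Banach space, let
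$$\mathcal BW(p)=\sum_{m\ge1}\frac{w_mp^{m-1}}{(m-1)!}.$$
Termwise integration, which converges absolutely, gives
$$
W(t)=W(0)+\int_0^\infty e^{-p/t}\,\mathcal BW(p)\,dp\qquad(\operatorname{Re}(1/t)>0). \tag{3.5}
$$

**Lemma 3.** Let $\omega,T>0$. If $W$ is entire and $\|W(t)\|\le e^{\omega^2(\operatorname{Re}t)_-}$ for $|t|\le T$, then for all $p\in\mathbb C$
$$
\|\mathcal BW(p)\|\le e^2\,(T^{-1}+\omega^2)\exp\big(2|p|/T+2\omega|\operatorname{Im}\sqrt p\,|\big).
$$

*Proof.* For any contour winding once around $0$,
$$\mathcal BW(p)=\frac1{2\pi i}\oint e^{p\zeta}\,W(1/\zeta)\,d\zeta .$$
For $|\zeta|\ge1/T$ the integrand has norm at most $e^{\Phi(\zeta)}$, where
$$\Phi(\zeta)=\operatorname{Re}(p\zeta)+\omega^2(\operatorname{Re}\zeta^{-1})_-.$$

If $\omega^2|p|\le1$, use the circle of radius $T^{-1}+\omega^2$. On it $\Phi\le|p|/T+2$.

If $|p|\ge\omega^2T^2$, use the circle of radius $1/T$. On it $\Phi\le|p|/T+\omega^2T\le2|p|/T$.

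In the remaining case, $R=\omega/\sqrt{|p|}$ satisfies $1/T<R<\omega^2$. Use the right half of the circle $|\zeta|=1/T$, the left half of the circle $|\zeta|=R$, and the two segments of the imaginary axis joining them. Write $p=|p|e^{i\theta}$, so that $|\operatorname{Im}\sqrt p\,|=\sqrt{|p|}\,|\sin(\theta/2)|$.

- On the small semicircle, $\Phi\le|p|/T$.
- On the segments, $\Phi\le R|p||\sin\theta|\le2\omega|\operatorname{Im}\sqrt p\,|$.
- On the large semicircle, with $\zeta=Re^{i\phi}$,
$$\Phi=\omega\sqrt{|p|}\,\big(\cos(\phi+\theta)-\cos\phi\big)\le2\omega|\operatorname{Im}\sqrt p\,|.$$

The contour has length at most $(2\pi+2)\omega^2$, and the bound follows. ∎

## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 1

Rescale by
$$x=\rho x',\quad t=\rho t'/M,\quad v=Mv',\quad f=M^2f'/\rho,\quad \nu=M\rho\,\nu'.$$
This reduces the theorem to the case $\rho=M=1$. Constants now depend only on $d$ and $b<1$. Put
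$$
a_L=\sum_{\lceil|n|\rceil=L-2h}\Box_nv_0,\qquad f_L=\sum_{\lceil|n|\rceil=L-2h}\Box_nf.
$$
These fields are divergence free, lie in $E_{L-h}$, and sum to $v_0$ and $f$. By Lemma 1(3), their $X$ norms are at most $CL^de^{-L}$. So Lemma 2 applies with $q=4$ and $\kappa=(1+b)/2$.

Let $T_0=(\kappa-b)/\gamma$. By (3.2) and (2.1),
$$
|W_L(x,t)|\le CL^{-4}\exp\big(-(b-|\operatorname{Im}x|)L+L^2(\operatorname{Re}\nu t)_-\big)\qquad(|t|\le T_0,\ |\nu t|\le1). \tag{4.1}
$$
Put $T=\min(T_0,1/\nu)$, and choose the constant in $\alpha=C(1+\nu)$ so that $\alpha\ge2e^2/T$.

**Part (a).** Lemma 3 with $\omega=\sqrt\nu\,L$ gives
$$
|\mathcal BW_L(x,p)|\le C(\alpha+\nu)L^{-2}e^{\alpha|p|}\exp\Big(-L\big(b-|\operatorname{Im}x|-2\sqrt\nu\,|\operatorname{Im}\sqrt p\,|\big)\Big). \tag{4.2}
$$
Hence $\sum_L\mathcal BW_L$ converges locally uniformly on the stated domain and satisfies the stated bound. It also converges in $L^\infty(\mathbb R^d)$, locally uniformly for $p\in\Pi_b$. By (3.3), its Taylor series at $p=0$ is $U$.

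**Part (b).** Let $t\in H$, so that $|t|\le T/2$, and let $m\ge1$. Apply Cauchy's estimate on the circle about $t$ of radius $\min(T/2,\,m/(\nu L^2))$. At points $t'$ of this circle, $\nu L^2(\operatorname{Re}t')_-\le m$. Therefore
$$
\frac{\|\partial_t^mW_L(t)\|_\infty}{m!}\le CL^{-4}e^{-bL}\Big[\Big(\frac{2e}T\Big)^m+\Big(\frac{e\nu L^2}m\Big)^m\Big]. \tag{4.3}
$$
By (4.1), (4.3) and (2.1), the series $v=\sum W_L$ converges uniformly on $\mathbb R^d\times H$ together with all its derivatives. By (3.4) its sum solves (1.1). By (4.1) the series also converges for $|\operatorname{Im}x|<b$.

The disc $\operatorname{Re}(1/t)>\alpha$ lies in $H$. On it, (4.2) allows us to sum (3.5) over $L$ by dominated convergence. This gives the Laplace representation.

**Part (c).** Sum (4.3) over $L$, using $2e/T\le\alpha/e$ and $L^{2m}e^{-bL}\le(2m/(eb))^{2m}$. This gives the derivative bound.

For $N\ge1$, Taylor's formula on $[0,t]$ then bounds the remainder by
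$$
Ce^{-N}\big[(\alpha|t|)^N+(4\nu N|t|/b^2)^N\big]\le2Ce^{-N}\le 2eC\,e^{-b^2/(4\nu|t|)}.
$$
For $N=0$ use $\|v(t)\|_\infty\le C$.

The final assertions of the theorem follow by letting $b<\rho$ tend to $\beta$. ∎

**Remark (the inviscid limit is Borel summable).** Keep $\rho=M=1$ and fix $0<t\le T_0$. Estimate (4.1) holds for complex $\nu$ with $|\nu|\le1/t$. So Lemma 3 applies in the variable $\nu$, with $T=1/t$ and $\omega=\sqrt t\,L$. Summing over $L$ as above gives
$$
v(t)=v^{\mathrm{Euler}}(t)+\int_0^\infty e^{-p/\nu}\,\widetilde U(t,p)\,dp\qquad(0<\nu<1/(2t)).
$$
Here $v^{\mathrm{Euler}}=\sum W_L|_{\nu=0}$ solves the Euler equations. The function $\widetilde U(t,\cdot)$ is holomorphic and $O(e^{2t|p|})$ in the region $2\sqrt t\,|\operatorname{Im}\sqrt p\,|<b$.

### Proof of Theorem 2

Replace $\|u\|_X$ by $\int|\hat u|\,dk$, and restrict $E_K$ to functions for which this norm is finite. Parts (1) and (2) of Lemma 1 then hold with $C_0=1$ and $h=0$, for all $s\in\mathbb C$. Consequently Lemma 2 holds with no restriction on $\nu t$. Let $a_L$ and $f_L$ be the parts of $v_0$ and $f$ with frequencies $L-1\le|k|<L$.

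(a) After rescaling, $\|a_L\|_X,\|f_L\|_X\le e^{1-L}$. The proof of Theorem 1 applies with $T=T_0$, so $\alpha$ does not depend on $\nu$.

(b) Lemma 2 applies with $\kappa=\beta$ and $q=\mu-d+1>1$. For $m\ge1$, use Cauchy's estimate on $|t|=m/(\nu L^2)$ and put $\ell=\beta L/(2m)$. Then
$$
\begin{aligned}
\|W_{L,m}\|_\infty&\le CL^{-q}e^{-\beta L}\Big(\frac{e\nu L^2}m\Big)^me^{\gamma m/(\nu L)}\\
&=CL^{-q}\Big(\frac{4\nu m}{e\beta^2}\Big)^m\Big[(\ell e^{1-\ell})^{2m}e^{\gamma m/(\nu L)}\Big].
\end{aligned}
$$
Let $\ell_0=e^{-1-\gamma/(2\nu)}$. If $\ell\le\ell_0$, the bracket is at most $(e\ell_0)^{2m}e^{\gamma m/\nu}=1$. If $\ell>\ell_0$, it is at most $e^{\gamma\beta/(2\nu\ell_0)}$, because $\ell e^{1-\ell}\le1$. Sum over $L$ and use $(m/e)^m\le m!$. ∎

## 5. Proof of Theorem 3

From now on $f=0$. Let $P_m(\lambda)$ be the $m$-th coefficient in (1.2) for viscosity $1$ and datum $\lambda v_0$, where $\lambda\in\mathbb C$. Induction on (1.2) gives
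$$
P_m(\lambda)=\sum_{n=1}^{m+1}P_{m,n}\lambda^n,\qquad P_{m,1}=\frac{\Delta^mv_0}{m!},\qquad v_m=\nu^{m+1}P_m(1/\nu). \tag{5.1}
$$
Let $V(p,\lambda)=\sum_{m\ge1}P_m(\lambda)p^{m-1}/(m-1)!$, so that $U(p)=\nu^2V(\nu p,1/\nu)$. Inversion preserves polar sets. It therefore suffices to work with viscosity $1$ and exclude a polar set of $\lambda$.

We use four standard facts of potential theory [R, §§2.3, 3.4, 5.5].

- *Liouville.* A subharmonic function on $\mathbb C$ that is bounded above is constant.
- *Brelot–Cartan.* Let $u_m$ be subharmonic and locally uniformly bounded, and let $u=\limsup u_m$. Its upper semicontinuous regularization $u^*$ is subharmonic and equals $u$ outside a Borel polar set.
- *Hartogs.* In the same situation, if $u\le c$ everywhere, then $\limsup_m\sup_Su_m\le c$ for each compact set $S$.
- *Bernstein–Walsh.* If $S$ is compact and not polar, there is $C_S\ge1$ such that $\sup_{|\lambda|\le1}|P|\le C_S^{\deg P}\sup_S|P|$ for all polynomials $P$.

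A countable union of Borel polar sets is polar.

**Lemma 4.** Let $F_m$ be entire functions with values in a Banach space, and let $0<c<\infty$. Suppose
$$\limsup_m\ \sup_{|\lambda|\le R}\|F_m(\lambda)\|^{1/m}\le c$$
for every $R$, with equality for $R=1$. Then $\limsup_m\|F_m(\lambda)\|^{1/m}=c$ outside a Borel polar set.

*Proof.* The functions $u_m=\max(m^{-1}\log\|F_m\|,\ \log c-1)$ are subharmonic and locally uniformly bounded. Since $u^*\le\log c$, the function $u^*$ is constant. By Hartogs' lemma and the equality for $R=1$, the constant is $\log c$. Finally, $u=u^*$ outside a Borel polar set. ∎

The part of $V$ that is linear in $\lambda$ is
$$V_1(p)=\sum_{m\ge1}\frac{p^{m-1}\Delta^mv_0}{m!\,(m-1)!}.$$

**Lemma 5.** Suppose $V_1$ converges in $L^\infty$ near $0$ and extends holomorphically to a connected open set containing $0$ and $p_1$. Then $\beta(v_0)\ge2|\operatorname{Im}\sqrt{p_1}\,|$.

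*Proof.* We may assume that $\eta=2\operatorname{Im}\sqrt{p_1}>0$. The function
$$
g_p(\xi)=\sum_{m\ge1}\frac{p^{m-1}(-\xi\cdot\xi)^m}{m!\,(m-1)!}=-\frac{\sqrt{\xi\cdot\xi}}{\sqrt p}\,J_1\big(2\sqrt p\,\sqrt{\xi\cdot\xi}\big)
$$
is entire in $(p,\xi)$. By the identity theorem, $\Box_nV_1(p_1)=g_{p_1}(D)\Box_nv_0$.

Let $|n|$ be large, and let $\xi\in\mathbb C^d$ satisfy $|\xi_j-n_j|\le2$ for all $j$. Then $\sqrt{\xi\cdot\xi}=|n|+O(1)$. Hence $z=2\sqrt{p_1}\sqrt{\xi\cdot\xi}$ stays in a closed subsector of the upper half-plane, and $\operatorname{Im}z=\eta|n|+O(1)$.

In such a sector $|J_1(z)|\sim e^{\operatorname{Im}z}/\sqrt{2\pi|z|}$. So $|g_{p_1}(\xi)|\ge ce^{\eta|n|}$ on this polydisc. Cauchy's estimates and (2.3), applied to $1/g_{p_1}$, give
$$\|\Box_nv_0\|_\infty\le Ce^{-\eta|n|}\|V_1(p_1)\|_\infty .$$
By (2.1), $\sum_n\Box_nv_0$ converges uniformly on $|\operatorname{Im}x|\le\rho$ for each $\rho<\eta$. ∎

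**The case $0<\beta<\infty$.** We first check that $V$ is holomorphic on $\Pi_\beta\times\mathbb C$ with values in $L^\infty$. Apply the proof of Theorem 1 to $\lambda v_0$ for $|\lambda|\le R$, with $b<\rho<\beta$ and $M=R\|v_0\|_{(\rho)}$. Each $\mathcal BW_L$ is a polynomial in $\lambda$, and (4.2) is uniform in $\lambda$. This proves joint holomorphy. In particular $V_1=\partial_\lambda V(\cdot,0)$ is holomorphic on $\Pi_\beta$.

Fix $p_0\in\Pi_\beta$ and let $\delta=\operatorname{dist}(p_0,\partial\Pi_\beta)$. The Taylor series of $V_1$ at $p_0$ has radius exactly $\delta$. Indeed, since $\Pi_\beta$ is convex, a larger disc of convergence would extend $V_1$ to a point outside $\overline{\Pi_\beta}$, contrary to Lemma 5.

Apply Lemma 4 to $F_m(\lambda)=\partial_p^mV(p_0,\lambda)/m!$ with $c=1/\delta$. The upper bound follows from Cauchy's estimate in $p$. Equality for $R=1$ follows from Cauchy's estimate in $\lambda$:
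$$\sup_{|\lambda|\le1}\|F_m(\lambda)\|_\infty\ge\|V_1^{(m)}(p_0)\|_\infty/m!.$$
So, outside a polar set of $\lambda$, the Taylor series of $V(\cdot,\lambda)$ at $p_0$ has radius exactly $\delta$.

Let $p_0$ range over a countable dense subset of $\Pi_\beta$ containing $0$, and discard the union of the exceptional sets. For the remaining $\lambda$, continuation across any boundary point is impossible, since it would enlarge the radius at nearby points $p_0$. At $p_0=0$ the radius is $\beta^2/4$. By (5.1) this gives $B_*=4\nu/\beta^2$.

**The case $\beta=0$.** The set of $\lambda$ for which $V(\cdot,\lambda)$ has positive radius of convergence is the union of the compact sets
$$S_N=\{|\lambda|\le N:\ \|P_m(\lambda)\|_\infty\le N^mm!\ \text{ for all }m\ge1\}.$$
Suppose some $S_N$ is not polar. Apply the Bernstein–Walsh inequality to linear functionals of $P_m$, and then Cauchy's estimate in $\lambda$. This gives $\|P_{m,1}\|_\infty\le C^{m+1}N^mm!$, so $V_1$ converges near $0$. Lemma 5 with a small negative $p_1$ gives $\beta>0$, a contradiction. Hence $\bigcup S_N$ is polar. ∎

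## 6. Proof of Theorem 4

### Upper bound

By (5.1) it suffices to prove, for each $R\ge1$, that
$$
\limsup_m\ (\log m)^2\Big(\frac1{m!}\sup_{|\lambda|\le R}\|P_m(\lambda)\|_\infty\Big)^{1/m}\le4K^2. \tag{6.1}
$$
Replacing $v_0$ by $\sigma v_0(\sigma\,\cdot)$ replaces $P_m$ by $\sigma^{2m+1}P_m(\sigma\,\cdot)$ and $K$ by $\sigma K$. Letting $\sigma\to\infty$, we see that it is enough to prove (6.1) with $K$ replaced by $L_0=\lceil K\rceil+h$.

Apply Lemma 2 with $a_{L_0}=v_0$, and with all other $a_L$ and all $f_L$ equal to zero. Only the terms $W_{nL_0}$ can be nonzero, and $W_{nL_0}$ is homogeneous of degree $n$ in $v_0$. By (3.3) and (5.1),
$$W_{nL_0}(t)=\sum_{m\ge n-1}P_{m,n}\,\nu^{m+1-n}t^m .$$
This holds for $\nu>0$, and hence for all complex $\nu$.

At $t=1$ and $|\nu|\le1$, (3.2) bounds this function by $C^ne^{n^2L_0^2|\nu|}$. Put $j=m+1-n$. For $j\ge1$, Cauchy's estimate in $\nu$ on the circle of radius $\min(1,j/(nL_0)^2)$ gives
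$$\|P_{m,n}\|_\infty\le C^n\big[e^j+(eL_0^2n^2/j)^j\big].$$
For $j=0$ the bound is $C^n$. Use $(e/j)^j\le e(j+1)/j!$ and $1/j!\le m^{n-1}/m!$. We obtain, for $m\ge1$ and with $C_1$ independent of $m$ and $n$,
$$
R^n\|P_{m,n}\|_\infty\le C_1^m+C_1m^3\,\frac{L_0^{2m}}{m!}\;n^{2m}\Big(\frac{C_1m}{n^2}\Big)^n. \tag{6.2}
$$

Fix $0<\varepsilon<1$ and let $m$ be large. If $n\ge m/\log^2m$, then $C_1m/n^2\le m^{-(1-\varepsilon)}$. Maximizing $n^{2m}e^{-(1-\varepsilon)n\log m}$ over $n$ gives
$$
n^{2m}\Big(\frac{C_1m}{n^2}\Big)^n\le\Big(\frac{2m}{e(1-\varepsilon)\log m}\Big)^{2m}\le (m!)^2\Big(\frac2{(1-\varepsilon)\log m}\Big)^{2m}.
$$
If $n<m/\log^2m$, the left side is at most $(m/\log^2m)^{2m}e^{\sqrt{C_1m}}$, so the same bound holds for large $m$. Sum (6.2) over $n\le m+1$ and let $\varepsilon\to0$. This proves (6.1).

### Lower bound for the Taylor–Green vortex

Take viscosity $1$ and put $w_n(t)=\sum_mP_{m,n}t^m$. Then
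$$
\partial_tw_n=\Delta w_n+\sum_{i+j=n}Q(w_i,w_j),\qquad w_1(0)=v_0,\qquad w_n(0)=0\quad(n\ge2). \tag{6.3}
$$
The Fourier coefficient of $v_0$ at $k\in\{\pm1\}^3$ is $(k_1,-k_2,0)/(8i)$. So every frequency of $w_n$ satisfies $k_1,k_3\le n$.

Let $u_n$ be the part of $w_n$ with $k_1=k_3=n$. These frequencies arise only from the corresponding extreme frequencies of $w_i$ and $w_j$. Hence the $u_n$ satisfy the differential equations in (6.3) by themselves.

Set
$$k^\pm=(1,\pm1,1),\qquad A^\pm=(\tfrac12,\mp1,\tfrac12),\qquad \mathbf e=(\tfrac12,0,-\tfrac12).$$
Then $u_1=\psi+\theta_1\mathbf e$, where
$$
\psi=\frac{e^{-3t}}{8i}\sum_\pm A^\pm e^{ik^\pm\cdot x},\qquad\theta_1=\frac{e^{-3t}}{8i}\sum_\pm e^{ik^\pm\cdot x}.
$$
We have
$$A^\pm\cdot k^\pm=0,\qquad A^\pm\cdot k^\mp=2,\qquad A^++A^-=\tfrac12(k^++k^-).$$
Therefore $\psi\cdot\nabla\psi$ is a gradient, and $Q(\psi,\psi)=0$.

All the $u_n$ depend on $x$ only through $x_1+x_3$ and $x_2$. The operator $\mathbf e\cdot\nabla$ annihilates such functions, and $\theta\mathbf e$ is divergence free for any such scalar $\theta$. By induction,
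$$
u_n=\theta_n\mathbf e,\qquad\partial_t\theta_n=\Delta\theta_n-\psi\cdot\nabla\theta_{n-1},\qquad\theta_n(0)=0\qquad(n\ge2).
$$

Now reverse time and write
$$\theta_n(x,-\tau)=\frac1{8i}\sum_{j+l=n}c_{j,l}(\tau)\,e^{i(jk^++lk^-)\cdot x}.$$
Then $c_{1,0}=c_{0,1}=e^{3\tau}$. For $j+l\ge2$ we have $c_{j,l}(0)=0$ and
$$
c_{j,l}'=|jk^++lk^-|^2\,c_{j,l}+\tfrac14e^{3\tau}\big(l\,c_{j-1,l}+j\,c_{j,l-1}\big), \tag{6.4}
$$
where terms with a negative index are zero.

All Taylor coefficients of the $c_{j,l}$ are nonnegative, so dropping terms in (6.4) gives lower bounds. Let $j,l\ge1$ and $n=j+l$. Follow the path $(1,0)\to(1,l)\to(j,l)$, which has $n-1$ steps. This gives $c_{j,l}^{(n-1)}(0)\ge4^{1-n}l^{j-1}$. Using the first term of (6.4) a further $m+1-n$ times, we get
$$
c_{j,l}^{(m)}(0)\ge4^{1-n}\,l^{\,j-1}\big(2n^2+(j-l)^2\big)^{m+1-n}\qquad(m\ge n-1).
$$

For large $m$ choose $n=\lfloor2m/\log m\rfloor$, $l=\lfloor n/\log m\rfloor$ and $j=n-l$. Then
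$$2n^2+(j-l)^2\sim3n^2,\qquad (j-1)\log l\sim2m,\qquad n\log(3n^2)\sim4m.$$
Hence
$$
\log c^{(m)}_{j,l}(0)\ge m\log(3n^2)-2m+o(m)=2\log m!+m\log\frac{12}{\log^2m}+o(m).
$$

One Fourier coefficient of $P_{m,n}$ has modulus $|\mathbf e|\,c_{j,l}^{(m)}(0)/(8\,m!)$. So Cauchy's estimate in $\lambda$ gives
$$
\sup_{|\lambda|\le1}\|P_m(\lambda)\|_\infty\ge\|P_{m,n}\|_\infty\ge m!\Big(\frac{12+o(1)}{\log^2m}\Big)^m .
$$
Together with (6.1), this verifies the hypotheses of Lemma 4 for $F_m=(\log m)^{2m}P_m/m!$ and $c=12$. By (5.1), the upper limit in Theorem 4 equals $12\nu$ outside a polar set. For these $\nu$ the sequence $\|v_m\|_\infty^{1/m}$ is unbounded, so the series diverges at every $t\neq0$. ∎
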